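\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Hc}{\mathbb{H}_{\mathbf{c}}}
\newcommand{\opp}{\mathrm{opp}}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Arrow maps from a permutation of the monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hering and Maclagan showed that an edge of the $T$-graph of a
multigraded Hilbert scheme gives two arrow maps, one between the
monomial ideals at its ends and one between their duals. We give a
short proof in which both maps are read off from a single permutation
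of the monomials. The permutation is defined by a symmetric condition
of linear dependence. Checking the arrow conditions then needs no
induction, no dimension count, and no Gorenstein duality.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about Hilbert schemes comes from torus actions.
The fixed points are monomial ideals and are easy to list, but it is
harder to tell which pairs of them are joined by a one-dimensional
orbit. Hering and Maclagan \cite{HM} found a combinatorial obstruction
to the existence of such an orbit. In this paper we give a simpler
proof of their theorem.

Let $K$ be any field, fix $\bc\in\ZZ^n$, and grade
$S=K[x_1,\dots,x_n]$ by $\deg(x^v)=v+\ZZ\bc\in\ZZ^n/\ZZ\bc$. Given
$H\colon\ZZ^n/\ZZ\bc\to\NN$, write $\Hc(H)$ for the multigraded Hilbert
scheme \cite{HS} of homogeneous ideals $I$ with $\dim_K(S/I)_a=H(a)$
for every $a$. The torus $T=\mathbb G_m^n$ acts by scaling the
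variables. Two monomial ideals are joined by an edge of the
\emph{$T$-graph} when both lie in the closure of the one-dimensional
orbit of some ideal $I\in\Hc(H)$.

The obstruction is phrased in terms of the following notion
\cite[Definition~1.2]{HM}, which descends from Evain's systems of
arrows \cite{Evain}. We write $\Mon(M)$ for the set of monomials in an
ideal $M$. The \emph{distance} between two monomials of equal degree is
$d(x^v,x^{v+\ell\bc})=|\ell|$.

\begin{definition}\label{d:arrow}
Let $M$ and $N$ be monomial ideals. An \emph{arrow map} for a term
order $\prec$ is a degree-preserving bijection
$f\colon\Mon(M)\to\Mon(N)$ such that, for every monomial $u$,
\begin{itemize}
\item[(A1)] $f(m)\preceq m$ for $m\in\Mon(M)$;
\item[(A2)] $d(um,f(um))\le d(m,f(m))$ for $m\in\Mon(M)$;
\item[(A3)] $d(um,f^{-1}(um))\le d(m,f^{-1}(m))$ for $m\in\Mon(N)$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{HM}}]\label{t:main}
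Suppose that $H$ has finite support and that an edge of the $T$-graph
of $\Hc(H)$ joins $M$ and $N$. Then there is a term order $\prec$ with
both of the following properties.
\begin{enumerate}
\item There is an arrow map $f\colon\Mon(M)\to\Mon(N)$ for $\prec$.
\item Whenever $Q=\langle x_1^{r_1},\dots,x_n^{r_n}\rangle$ is
contained in $M\cap N$, there is an arrow map
$\widehat f\colon\Mon(Q:M)\to\Mon(Q:N)$ for $\prec$.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the one in \cite{HM}. It
attaches a map $f$ to an ideal $I$ in the orbit, and proves injectivity
by cancelling terms, surjectivity by counting, and (A3) by a separate
induction. For part (2) it passes to the linked ideal $(Q:I)$, as Evain
had done in two variables. This requires showing that $Q\subseteq I$
and then, by Gorenstein duality for $S/Q$, that
$\inn(Q:I)=(Q:\inn I)$.

Our proof uses only the ideal $I$. Place the monomials of each degree
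around a circle in decreasing order. Starting at $m$, go round until
the monomials reached span $m$ modulo $I$, and let $\pi(m)$ be the
place where this happens. Going round the other way inverts $\pi$, so
$\pi$ is a bijection and (A3) is the mirror image of (A2). On the
monomials in $M$ the permutation $\pi$ is the map $f$ of \cite{HM}. On
the monomials outside $M$ it is a reflected copy of $\widehat f$. The
distance conditions for both maps come from the one inequality
$\pi(um)\succeq u\pi(m)$, which is obtained by multiplying a relation
by $u$.

In a single degree $\pi$ is a known object. It underlies the decorated
permutation that Postnikov \cite{Postnikov} attaches to a configuration
of vectors, in the form given by Knutson, Lam and Speyer
\cite[\S1.2]{KLS}. Its bijectivity and its relation to the two opposite
Schubert decompositions belong to that theory, and we include the short
proofs. The reflection is Evain's dualizing map \cite{Evain}. A
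bijection satisfying (A1) already appears in Altmann and Sturmfels
\cite[proof of Lemma~13]{AS}, and the matroids of the graded pieces of
$I$ have been used to study the $T$-graph in \cite{Silversmith,MS}.
What we add is the observation that this permutation, compared across
degrees, gives both parts of Theorem~\ref{t:main} at once.

\section{Reduction to a pair of initial ideals}\label{s:reduction}

In this section we translate an edge into a statement about initial
ideals. This step is standard (see \cite{AS} and
\cite[Proposition~2.5]{HM}), and we prove it for completeness.

Suppose that $\bc$ has both positive and negative entries. The
monomials of one degree then form a finite string
$x^v,x^{v+\bc},\dots,x^{v+\ell\bc}$. A term order $\prec$ makes all
these strings increasing or makes them all decreasing, and both cases
occur among lexicographic orders. Let $\prec^{\opp}$ be a term order of
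the other kind. For a homogeneous ideal $I$ and a monomial $m$, the
definition of the initial ideal reads
\begin{equation}\label{e:initial}
m\in\inn_\prec I\iff m\in I+\Span\{z: z\prec m\},
\end{equation}
where $z$ runs over the monomials of the same degree as $m$. All spans
are taken over $K$.

The one result that we quote is the existence of the Hilbert scheme:
when all graded pieces $S_a$ are finite-dimensional, $\Hc(H)$ is a
projective scheme \cite[Theorem~1.1 and Corollary~1.2]{HS}. Its
universal family makes each map $I\mapsto I_a$ a morphism to a
Grassmannian.

\begin{proposition}\label{p:edge}
Let $M\ne N$ be monomial ideals in the closure of the $T$-orbit of
$I\in\Hc(H)$. Then $\bc$ has entries of both signs, and there is a term
order $\prec$ with $M=\inn_\prec I$ and $N=\inn_{\prec^{\opp}}I$.
\end{proposition}

\begin{proof}
If $\bc$ did not have entries of both signs, the monomials of degree
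$a$ would form a chain under divisibility. Both $M$ and $N$ would omit
exactly the first $H(a)$ of them, giving $M=N$.

An element $t\in T$ multiplies $x^{v+i\bc}$ by $t^v(t^{\bc})^i$, so
$t\cdot I$ depends only on $t^{\bc}$. Choose $p$ with $c_p\ne0$, and
let $I(\tau)$ be the image of $I$ under $x_p\mapsto\tau x_p$. The
morphism $\tau\mapsto\tau^{c_p}$ of $\mathbb G_m$ is surjective, so
$\tau\mapsto I(\tau)$ maps $\mathbb G_m$ onto the orbit. By
projectivity this map extends to $\mathbb P^1$, and the closure
consists of the orbit, $I(0)$ and $I(\infty)$. The orbit is not a
single point, so it contains no fixed point. Thus
$\{M,N\}=\{I(0),I(\infty)\}$.

Order the monomials of degree $a$ by their exponents of $x_p$, which
are distinct, and take a basis of $I_a$ with distinct leading
monomials. Substitute $\tau x_p$ for $x_p$ and divide each basis
element by its highest power of $\tau$. As $\tau\to\infty$ these
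elements tend to their leading terms. Hence $I(\infty)$ is the initial
ideal of $I$ for one kind of term order. In the same way $I(0)$ is the
initial ideal for the other.
\end{proof}

\section{Construction of the arrow maps}\label{s:proof}

In this section we construct the permutation $\pi$ and deduce
Theorem~\ref{t:main} from it. Throughout, $\bc$ has entries of both
signs, $I$ is a homogeneous ideal, $M=\inn_\prec I$, and
$N=\inn_{\prec^{\opp}}I$.

\begin{definition}\label{d:tight}
List the monomials of a given degree as $m_1\succ\dots\succ m_k$, and
extend the list periodically by $m_{i+k}=m_i$. An \emph{arc} is a
sequence of monomials $(m_i,m_{i+1},\dots,m_j)$ with $i\le j$. It
\emph{wraps} if it includes a step from $m_k$ to $m_{k+1}=m_1$, that
is, if it is not strictly decreasing. It is \emph{tight} if either
$i=j$ and $m_i\in I$, or $i<j$ and its ends $m_i$ and $m_j$ are nonzero
and proportional modulo $I+\Span\{m_{i+1},\dots,m_{j-1}\}$.
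\end{definition}

\begin{lemma}\label{l:tight}
Exactly one tight arc starts at $m_i$. It ends at the least index
$j\ge i$ for which $m_i$ lies in
$W_j=I+\Span\{m_{i+1},\dots,m_j\}$, and $j\le i+k$.
\end{lemma}

\begin{proof}
The arc $(m_i)$ is tight exactly when $m_i\in W_i=I$. For $j>i$ we have
$W_j=W_{j-1}+Km_j$, so $(m_i,\dots,m_j)$ is tight exactly when
$m_i\in W_j\smallsetminus W_{j-1}$. The spaces $W_j$ increase, and
$m_i=m_{i+k}\in W_{i+k}$.
\end{proof}

Let $\pi(m)$ be the end of the tight arc that starts at $m$. The
definition of tightness is symmetric in the two ends, so the tight arcs
for $\prec^{\opp}$ are the tight arcs for $\prec$ read backwards. Hence
$\pi$ is a degree-preserving permutation of the monomials, and
\emph{$\pi^{-1}$ is given by the same construction for $\prec^{\opp}$}.

\begin{proposition}\label{p:perm}
We have $m\in M$ if and only if $\pi(m)\in N$. Moreover, for monomials
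$m$ and $u$:
\begin{itemize}
\item[(a)] if $m\in M$, then $\pi(m)\preceq m$ and
$d(um,\pi(um))\le d(m,\pi(m))$;
\item[(b)] if $um\notin M$, then $\pi(m)\succeq m$ and
$d(um,\pi(um))\ge d(m,\pi(m))$.
\end{itemize}
The same holds with $(\pi^{-1},N,\prec^{\opp})$ in place of
$(\pi,M,\prec)$ in \textup{(a)} and \textup{(b)}.
\end{proposition}

\begin{proof}
The monomials that an arc from $m$ can reach before wrapping are those
smaller than $m$. So by Lemma~\ref{l:tight} and \eqref{e:initial}, the
tight arc from $m$ wraps if and only if $m\notin M$. Read backwards, it
wraps if and only if $\pi(m)\notin N$. This proves the first claim.

With $w$ and $z$ running over the monomials of the same degree as $m$,
Lemma~\ref{l:tight} now says that $\pi(m)$ is the largest $w$ such that
\begin{align*}
w\preceq m,\quad
m&\in I+\Span\{z: z\prec m\ \text{ and }\ z\succeq w\}
&&\text{if } m\in M,\\
w\succeq m,\quad
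m&\in I+\Span\{z: z\prec m\ \text{ or }\ z\succeq w\}
&&\text{if } m\notin M.
\end{align*}
Multiplication by $u$ preserves $I$ and $\prec$, so each of these two
conditions passes from the pair $(m,w)$ to the pair $(um,uw)$.
Therefore $\pi(um)\succeq u\pi(m)$ whenever $m$ and $um$ are both in
$M$ or both outside $M$. This gives
\[
um\succeq\pi(um)\succeq u\pi(m)\ \text{ in (a)},\qquad
\pi(um)\succeq u\pi(m)\succeq um\ \text{ in (b)}.
\]
Since $d(um,u\pi(m))=d(m,\pi(m))$, the two inequalities follow. For the
last claim, apply (a) and (b) to the order $\prec^{\opp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $M=N$, identity maps will do. Otherwise take $I$ and $\prec$ as in
Proposition~\ref{p:edge}, and let $f$ be the restriction of $\pi$ to
$\Mon(M)$. By Proposition~\ref{p:perm} it is a bijection onto
$\Mon(N)$. Statement (a) for $\pi$ gives (A1) and (A2), and statement
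(a) for $\pi^{-1}$ gives (A3). This proves (1).

For (2), put $\sigma=x_1^{r_1-1}\cdots x_n^{r_n-1}$. The monomials
outside $Q$ are the divisors of $\sigma$, and they include all
monomials outside $M$. For a divisor $s$ of $\sigma$ and any monomial
$m$, we have $(\sigma/s)m\notin Q$ exactly when $m$ divides $s$. Hence
\[
\Mon(Q:M)=\Mon(Q)\sqcup\{\sigma/s: s\notin M\},
\]
and likewise for $N$. Define $\widehat f$ to be the identity on
$\Mon(Q)$, and set
\[
\widehat f(\sigma/s)=\sigma/\pi(s)\qquad\text{for monomials } s\notin M.
\]
Since $\pi$ takes the monomials outside $M$ onto those outside $N$,
this is a degree-preserving bijection onto $\Mon(Q:N)$. It satisfies
(A1) because $\pi(s)\succeq s$.

Condition (A2) is trivial when $um\in Q$, as its left side is then
zero. Otherwise $um=\sigma/s$ and $m=\sigma/(us)$ with $us\notin M$.
Since $s\mapsto\sigma/s$ preserves distances, (A2) reads
$d(s,\pi(s))\le d(us,\pi(us))$, which is statement (b). In the same way
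(A3) is statement (b) for $\pi^{-1}$.
\end{proof}

\begin{remark}
Finite support of $H$ serves only to ensure that some $Q$ exists.
Propositions~\ref{p:edge} and~\ref{p:perm} hold for every $H$. Thus
part (1) holds for every $H$, as in \cite[Corollary~3.3]{HM}, and
statement (b) for $\pi$ and $\pi^{-1}$ is a form of part (2) that does
too. In \cite{HM}, part (2) is applied to Hilbert functions of infinite
support through a separate truncation theorem \cite[Theorem~1.1]{HM}.
\end{remark}

\section{Examples}

In this section $S=K[x,y]$ and $\bc=(1,-1)$, so the grading is by total
degree.

\subsection{An edge between ideals of colength six}
Let $x\prec y$ and
\[
I=\langle y^2+xy+x^2,\ x^3\rangle=\langle y^2+xy+x^2,\ y^3\rangle,
\]
so that $M=\langle x^3,y^2\rangle$ and $N=\langle x^2,y^3\rangle$. All
monomials of degree at least four lie in $I$. The tight arcs in the
lower degrees are as follows.
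\[
\begin{array}{c|l|l}
\text{degree}&\text{arcs that do not wrap}&\text{arcs that wrap}\\ \hline
0& &(1,1)\\
1& &(y,x,y),\ (x,y,x)\\
2&(y^2,xy,x^2)&(xy,x^2,y^2),\ (x^2,y^2,xy)\\
3&(y^3),\ (xy^2,x^2y),\ (x^3)&(x^2y,x^3,y^3,xy^2)
\end{array}
\]
The middle column gives $f(y^2)=x^2$ and $f(xy^2)=x^2y$. For
$Q=\langle x^3,y^3\rangle$ we have $\sigma=x^2y^2$,
$(Q:M)=\langle x^3,y\rangle$ and $(Q:N)=\langle x,y^3\rangle$. The last
column gives $\widehat f(xy)=x^2$, $\widehat f(y^2)=xy$ and
$\widehat f(y)=x$. Both maps fix all other monomials in their domains.

\subsection{A pair with no edge}
The ideals $M=\langle x^5,x^3y^2,y^4\rangle$ and
$N=\langle x^4,x^3y^3,xy^4,y^5\rangle$ are used in
\cite[Example~3.7]{HM} to separate the two parts of the theorem.
Statement (b) rules out an edge between them without computing any
colon ideal.

In degree five the monomials outside $M$ are $x^2y^3$ and $x^4y$, and
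those outside $N$ are $x^2y^3$ and $x^3y^2$. If there were an edge, the
inequality $\pi(s)\succeq s$ would force $x\prec y$,
$\pi(x^2y^3)=x^2y^3$ and $\pi(x^4y)=x^3y^2$. By (b), $\pi$ would then
fix $xy^3$ and $x^2y^2$, and move $x^3y$ and $x^4$ a distance of at
most one. These are all the monomials of degree four outside $M$, and
none of them could be sent to $y^4\notin N$.

\end{document}
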